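\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\J}{\mathbf{J}}

\begin{document}

\title[Inhomogeneous density without iteration]
{Degenerate parabolic equations with inhomogeneous density on manifolds:
proofs without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreucci and Tedeev described the long time behavior of non-negative
solutions to a doubly nonlinear degenerate equation with decaying density on
a Riemannian manifold. We give short proofs of their subcritical estimates
for the support and for the maximum, and also of their supercritical
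universal bound and interface blow up. The nested iterations of the original
proofs are replaced by two ordinary differential inequalities. One concerns
an integral whose weight becomes infinite on an annulus, the other the part
of the solution above an exponentially growing level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the standing assumptions}
This paper is about non-negative solutions of the Cauchy problem
\begin{alignat}{2}
 \rho(x)u_t-\Div\big(u^{m-1}|\nabla u|^{p-2}\nabla u\big)&=0,
   &\qquad& x\in M,\ t>0, \label{pde}\\
 u(x,0)&=u_0(x), && x\in M. \label{init}
\end{alignat}
The Riemannian manifold $M$ is complete and connected, has dimension $N$,
and has infinite Riemannian measure $\mu$. The exponents satisfy
\[
 1<p<N,\qquad \kappa:=p+m-3>0 .
\]
We write $d(x)$ for the distance from a fixed point, $B_R=\{d<R\}$ and
$V(R)=\mu(B_R)$. The density $\rho(x)=\rho(d(x))$ is bounded, positive and
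nonincreasing in $d$.

The effect of a decaying density was first studied in Euclidean space. The
subject goes back to Kamin and Rosenau \cite{KR}. Kamin and Kersner
\cite{KK} found that interfaces may disappear in finite time, and Tedeev
\cite{T} treated doubly degenerate equations. Andreucci and Tedeev \cite{AT}
carried this theory over to manifolds. Their central result is the
subcritical estimate of the support and of the maximum of $u(t)$, namely
Theorems 1.4 and 1.6 of \cite{AT}, which are combined in Theorem~1.7 there.
Our aim is a simpler proof of this result. The other theorems stated in the
introduction of \cite{AT} then take a few lines each, and we prove them too.

In \cite{AT} the support estimate and each of the two sup bounds require two
nested iterations. The inner one absorbs a gradient term, and the outer one
is of De Giorgi type. They are fed by Gagliardo--Nirenberg and weighted
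Faber--Krahn or Sobolev inequalities. The later paper \cite{AT2}, which also
covers data without compact support and fast diffusion, is again based on De
Giorgi's method. So is the recent proof of finite propagation for $\rho=1$
in \cite{S}, which passes through a mean value inequality. Explicit barriers
work for radial structures \cite{AT3}, but they need information on
$\Delta d$ that is not among the present assumptions.

We use no iteration, and no embedding other than the Sobolev and Hardy
inequalities combined with H\"older's. There are two ideas.
\begin{itemize}
\item For the support we estimate $\int u^s\eta^p\rho\di\mu$, where the
 weight $\eta$ climbs from $0$ to $+\infty$ within a finite distance. Since
 $\kappa>0$, the weight can be chosen so that this integral satisfies a
 closed differential inequality. While the integral is finite, $u$ vanishes
 where $\eta=+\infty$.
\item For the maximum we estimate $\int(u/k-1)_+^2\rho\di\mu$, where
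 $k=k_0e^{\lambda t}$. The growth of $k$ acts as an absorption term, and the
 integral reaches zero in a time independent of its initial value.
\end{itemize}

Both ideas have antecedents. The first is a nonlinear version of Gaffney's
exponential weights \cite{G}. Differential inequalities for weighted
integrals were used for the opposite purpose, to force a support to move, by
Chipot and Sideris \cite{CS}, and with singular weights by Fischer \cite{F}.
The second joins De Giorgi's truncations with the energy proof of extinction
by absorption, for which see \cite{ADS}. Time dependent levels also occur
inside iterative proofs, for instance in \cite{CN}. In Euclidean domains
other methods without iteration are known. Finite propagation follows from
trace-interpolation inequalities and a differential inequality in the radius
\cite{ADS}, and sup bounds for $\rho=1$ follow from logarithmic Sobolev
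inequalities and a time dependent Lebesgue exponent \cite{BG}. We need
neither tool. The steps taken from \cite{AT} are pointed out, and proved,
where they occur.

We make the following geometric assumptions, all from \cite{AT}. There is a
positive function $g$ such that, for all bounded open Lipschitz sets $G$,
\begin{equation}\label{iso}
 |\partial G|_{N-1}\ge g(\mu(G)),\qquad
 \omega(v):=\frac{v^{(N-1)/N}}{g(v)}\ \text{ is nondecreasing}.
\end{equation}
Moreover, if $r=V^{(-1)}$ denotes the inverse function of $V$, then
\begin{alignat}{2}
 g(V(R))&\ge c\,V(R)/R, &\qquad& R>0, \label{vol}\\
 \int_0^v r(y)^{-p}\di y&\le C\,v\,r(v)^{-p}, && v>0. \label{nonpar}
\end{alignat}
The doubling conditions imposed in \cite{AT} on $V$ and on $\rho$ will not
be used. The letters $\gamma,\gamma_0,\dots$ denote positive constants
depending on the data in the assumptions and on auxiliary exponents, but not
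on $u$, $R$ or $t$.

\subsection{Solutions and their mass}
Put $b=(p+m-2)/(p-1)$. The flux in \eqref{pde} is understood as
$\J(u)=b^{1-p}|\nabla u^b|^{p-2}\nabla u^b$. A \emph{weak solution} is a
function $u\ge0$ with $u(0)=u_0$ which satisfies \eqref{pde} in
distributions and
\begin{gather*}
 u\in C([0,\infty);L^1_{\rm loc}(M))\cap
      L^\infty_{\rm loc}(M\times(0,\infty)),\\
 u^b\in L^p_{\rm loc}((0,\infty);W^{1,p}_{\rm loc}(M));
\end{gather*}
compare \cite[Definition 1.1]{AT3}. A \emph{Dirichlet solution} in a ball
$B$ up to time $T$ is a distributional solution $u\ge0$ in $B\times(0,T)$
such that, for all $\varepsilon>0$,
\[
 u\in C([0,T];L^1(B))\cap L^\infty(B\times(\varepsilon,T)),\qquad
 u^b\in L^p(\varepsilon,T;W^{1,p}_0(B)).
\]
We extend it by zero outside $B$. A weak solution whose support stays in $B$
up to time $T$ is a Dirichlet solution there.

As in \cite[Remark 1.3]{AT} and in \cite{AT2}, the solution of the Cauchy
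problem is the one constructed on expanding balls. Precisely, a weak solution
is \emph{obtained by approximation} if it is the a.e.\ limit of global
Dirichlet solutions $u_j$ in balls $B_{R_j}$, $R_j\to\infty$, where each
$u_j$ is bounded and $u_j(0)\le u_0$. The last condition serves only to
control the mass and the support of $u_j(0)$. We set
\[
 Q=\int_M u_0\rho\di\mu ,
\]
and assume throughout that $0<Q<\infty$.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{AT}}]\label{t:mass}
The mass $\int_M u(t)\rho\di\mu$ of a Dirichlet solution is nonincreasing.
The mass of a weak solution equals $Q$ as long as its support stays in a
fixed ball.
\end{theorem}

\begin{remark}
When $\rho$ decays quickly, some condition at infinity, such as the
approximation above, is indispensable. For example, if $\rho\in L^1(M)$ then
$u\equiv1$ is a weak solution of finite mass which does not decay. One can
even prescribe data at infinity \cite{GMP}. See, however,
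Remark~\ref{r:general}.
\end{remark}

\subsection{The subcritical cases}
The speed of propagation is governed by
\[
 \Phi(R)=R^p\rho(R)^{p+m-2}V(R)^{p+m-3}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{AT}}]\label{t:fsp}
There is a constant $\gamma_*$ with the following property. Let $u$ be
obtained by approximation, and let $\supp u_0\subset B_{R_0}$. If
\begin{equation}\label{fsp}
 R\ge4R_0,\qquad \Phi(R)\ge\gamma_*\,t\,Q^{\kappa},
\end{equation}
then $\supp u(\tau)\subset B_R$ for $0\le\tau\le t$.
\end{theorem}

For the sup bound we require that, for some $0<\alpha<p$,
\begin{equation}\label{sub}
 \rho(y)\le C\,(R/y)^{\alpha}\rho(R),\qquad 0<y<R .
\end{equation}
The two further conditions on $\rho$ listed in \cite[Theorem 1.6]{AT} play no
role here.

\begin{theorem}[{\cite[Theorem 1.6]{AT}}]\label{t:sup}
Assume \eqref{sub}. Let $u$ be a weak solution with
$\supp u(t)\subset B_{Z(t)}$ for all $t>0$, where $Z$ is positive and
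nondecreasing. Then
\begin{equation}\label{sup}
 \|u(t)\|_{L^\infty(M)}\le
 \gamma\Big(\frac{Z(t)^p\rho(Z(t))}{t}\Big)^{1/\kappa},\qquad t>0 .
\end{equation}
\end{theorem}

Together these give the main result.

\begin{theorem}[{\cite[Corollary 1.5, Theorem 1.7]{AT}}]\label{t:main}
Let $u$ be as in Theorem~\ref{t:fsp}. Suppose that $\Phi(R)$ is strictly
increasing for large $R$ and tends to $+\infty$. For large $t$ define
$Z_0(t)$ in that range by $\Phi(Z_0(t))=\gamma_*tQ^\kappa$. Then
$\supp u(t)\subset B_{Z_0(t)}$ for large $t$. If \eqref{sub} holds as well,
then \eqref{sup} holds for large $t$ with $Z=Z_0$.
\end{theorem}

\subsection{The supercritical cases}
In the next theorem the support of $u_0$ is arbitrary. Its hypothesis on
$\rho$ holds in particular when $y^\alpha\rho(y)$ is eventually
nonincreasing, which is the assumption made in \cite{AT}.

\begin{theorem}[{\cite[Theorem 1.8]{AT}}]\label{t:univ}
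Suppose that $\omega$ is constant and that $\rho(y)\le C(1+y)^{-\alpha}$ for
some $\alpha>p$. If $u$ is obtained by approximation, then
\[
 \|u(t)\|_{L^\infty(M)}\le\gamma\,t^{-1/\kappa},\qquad t>0 .
\]
\end{theorem}

For interface blow up we use only the first of the two integrability
conditions of \cite{AT}.

\begin{theorem}[{\cite[Theorem 1.9]{AT}}]\label{t:blow}
Let $\supp u_0\subset B_{R_0}$, and suppose that for some $\theta>0$
\begin{equation}\label{blow}
 \int_M (d^{\,p}\rho)^{1/(\kappa+\theta)}\rho\di\mu<\infty .
\end{equation}
For every weak solution there is $\bar t$ such that
$\bigcup_{0<t<\bar t}\supp u(t)$ is unbounded. If $u$ is obtained by
approximation, then also
\begin{equation}\label{loss}
 \int_0^\infty\Big(\int_M u(t)\rho\di\mu\Big)^{1+\theta+\kappa}\di t<\infty,
\end{equation}
so that mass is not conserved on $(0,\bar t)$ when $\bar t$ is large.
\end{theorem}

\subsection{An example}
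Let $M=\mathbb R^N$ and $\rho=(1+|x|)^{-\alpha}$, $\alpha\ge0$. Then
$\Phi(R)$ grows like $R^D$, where $D=(N-\alpha)\kappa+p-\alpha$. If $D>0$,
the radius of the support is at most $\gamma(tQ^\kappa)^{1/D}$ for large $t$.
If $\alpha<p$, the maximum is at most
$\gamma Q^{(p-\alpha)/D}t^{-(N-\alpha)/D}$ for large $t$.
Theorem~\ref{t:univ} applies when $\alpha>p$, and Theorem~\ref{t:blow} when
$D<0$.

\subsection{Plan of the paper}
Section~\ref{s:emb} collects the embeddings and the energy inequalities, and
contains the proof of Theorem~\ref{t:mass}. The two differential inequalities
are in Section~\ref{s:sub}, where Theorems \ref{t:fsp}--\ref{t:main} are
deduced from them. Sections \ref{s:euc} and \ref{s:blow} are devoted to
Theorems \ref{t:univ} and \ref{t:blow}.

\section{Embeddings and energy inequalities}\label{s:emb}

Integrals with no stated domain are over $M$. We write $p^*=Np/(N-p)$ and
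\[
 \|f\|_{q,R}=\Big(\frac1{V(R)}\int_{B_R}|f|^q\di\mu\Big)^{1/q},\qquad q>0 .
\]
This quantity is nondecreasing in $q$.

\subsection{The inequalities of Sobolev and Hardy}
We quote the classical theorem of Federer--Fleming and Maz'ya; see
\cite[Section 3.1]{SC}. If $\mu(G)^{(N-1)/N}\le S|\partial G|_{N-1}$ for all
smooth open sets $G\Subset\Omega$, then
$\|f\|_{L^{p^*}}\le\gamma(N,p)S\|\nabla f\|_{L^p}$ for all
$f\in W^{1,p}_0(\Omega)$. By \eqref{iso} this gives
\begin{equation}\label{sob0}
 \|f\|_{L^{p^*}(M)}\le\gamma\,\omega(V(R))\|\nabla f\|_{L^p(M)},
 \qquad f\in W_0^{1,p}(B_R).
\end{equation}
Since \eqref{vol} says that $\omega(V(R))\le c^{-1}RV(R)^{-1/N}$, we get for
the same $f$
\begin{equation}\label{sob}
 \|f\|_{q,R}\le\gamma R\,\|\nabla f\|_{p,R},\qquad 0<q\le p^* .
\end{equation}

The next lemma is the Hardy inequality of \cite[Theorem 2.6]{AT}. We follow
the idea used there, with the coarea formula in place of symmetrization. The
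lemma is not needed for Theorem~\ref{t:fsp}.

\begin{lemma}
For every $R>0$ and $f\in W^{1,p}_0(B_R)$,
\begin{equation}\label{hardy}
 \int |f|^p d^{-p}\di\mu\le\gamma\int|\nabla f|^p\di\mu .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $0\le f\in C_0^\infty(M)$. Let
$v_y=\mu\{f\ge y\}$, and define $\delta(x)=r(v_{f(x)})$ on $\{f>0\}$. Let $w$
be either $d$ or $\delta$. In both cases $\mu\{w<\ell\}\le V(\ell)$ for all
$\ell>0$; indeed $\{\delta<\ell\}$ is the union of the nested sets
$\{f\ge y\}$ with $v_y<V(\ell)$. Hence, if $G\subset\{f>0\}$ has measure $v$,
\[
 \int_G w^{-p}\di\mu
 \le p\int_0^\infty\frac{\min(v,V(\ell))}{\ell^{p+1}}\di\ell
 =\int_0^v r(y)^{-p}\di y
 \le\gamma\,\frac{g(v)}{r(v)^{p-1}},
\]
by \eqref{nonpar} and \eqref{vol}. In particular $f/w\in L^p$. Take
$G=\{f\ge y\}$. By Sard's theorem and \eqref{iso},
$g(v_y)\le|\{f=y\}|_{N-1}$ for a.e.\ $y\in(0,\max f)$. Multiplying by
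$py^{p-1}$, integrating in $y$ and using the coarea formula, we find
\[
 \int (f/w)^p\di\mu
 \le\gamma\int (f/\delta)^{p-1}|\nabla f|\di\mu
 \le\gamma\|f/\delta\|_{L^p}^{p-1}\|\nabla f\|_{L^p}.
\]
The choice $w=\delta$ gives
$\|f/\delta\|_{L^p}\le\gamma\|\nabla f\|_{L^p}$. The choice $w=d$ then gives
\eqref{hardy}.
\end{proof}

\subsection{Chain rule and Caccioppoli inequality}
The two lemmas below are standard; the first goes back to \cite{AL}. In both,
$\eta\ge0$ is a Lipschitz function on $M$. Either $u$ is a Dirichlet
solution, or $u$ is a weak solution and $\eta$ has compact support. We denote
by $B$ the ball of the Dirichlet problem in the first case, and a ball
containing $\supp\eta$ in the second.

\begin{lemma}\label{l:chain}
Let $\beta:[0,\infty)\to[0,\infty)$ be locally Lipschitz, nondecreasing and
zero near $0$, and let $\mathcal B(y)=\int_0^y\beta$. Put $z=u/k$, where
$k(\tau)=k_0e^{\lambda\tau}$, $k_0>0$, $\lambda\ge0$. Then
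$Y(\tau)=\int\mathcal B(z)\eta^p\rho\di\mu$ is locally absolutely continuous
for $\tau>0$, and
\begin{equation}\label{chain}
 -Y'=\lambda\int z\beta(z)\eta^p\rho\di\mu
     +k^\kappa\int\J(z)\cdot\nabla\big(\beta(z)\eta^p\big)\di\mu .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, $\rho z_\tau=X:=k^\kappa\Div\J(z)-\lambda\rho z$. Locally in
time, $X\in L^{p'}(W^{-1,p'}(B))$ and
$\varphi:=\beta(z)\eta^p\in L^p(W_0^{1,p}(B))$, because $\beta(z)$ is a
locally Lipschitz function of $z^b$. Let $X_h(\tau)$ be the average of $X$
over $(\tau,\tau+h)$. The convexity of $\mathcal B$ gives
\[
 \langle X_h(\tau),\varphi(\tau)\rangle
 \le\frac{Y(\tau+h)-Y(\tau)}h
 \le\langle X_h(\tau),\varphi(\tau+h)\rangle .
\]
As $h\downarrow0$, both outer terms tend to $\langle X,\varphi\rangle$ in
$L^1_{\rm loc}$. Since $Y$ is continuous, the claim follows.
\end{proof}

\begin{lemma}\label{l:cacc}
Let $s>1$, $a=s+\kappa$ and $U=u^{a/p}$. For $0<t_1<t_2$ we have
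$U\eta\in L^p(t_1,t_2;W_0^{1,p}(B))$ and
\begin{multline}\label{cacc}
 \Big[\int u^s\eta^p\rho\di\mu\Big]_{t_1}^{t_2}
 +\gamma_0\int_{t_1}^{t_2}\!\!\int|\nabla(U\eta)|^p\di\mu\di\tau\\
 \le\gamma\int_{t_1}^{t_2}\!\!\int U^p|\nabla\eta|^p\di\mu\di\tau .
\end{multline}
\end{lemma}

\begin{proof}
Use \eqref{chain} with $k\equiv1$ and
$\beta(y)=(y^{s-1}-\varepsilon^{s-1})_+$. The integrand
$\J(u)\cdot\nabla(\beta(u)\eta^p)$ vanishes a.e.\ on $\{u\le\varepsilon\}$.
On $\{u>\varepsilon\}$ it is at least
\[
 (s-1)(p/a)^p|\eta\nabla U|^p
 -p(p/a)^{p-1}|\eta\nabla U|^{p-1}U|\nabla\eta| .
\]
By Young's inequality it is therefore a.e.\ at least
$\gamma_0|\nabla(U_\varepsilon\eta)|^p-\gamma U^p|\nabla\eta|^p$, where
$U_\varepsilon=(U-\varepsilon^{a/p})_+$. Integrate in time and let
$\varepsilon\downarrow0$. Then $\mathcal B(u)\uparrow u^s/s$, and weak
compactness and lower semicontinuity take care of the gradient term.
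\end{proof}

\subsection{Proof of Theorem~\ref{t:mass}}
For a Dirichlet solution, \eqref{cacc} with $\eta=1$ shows that
$\int u^s\rho\di\mu$ is nonincreasing for $t>0$. Let $s\downarrow1$ and use
the continuity in $L^1$ at $t=0$. For the second claim, test \eqref{pde} with
a cutoff function equal to $1$ on a ball that contains the supports. \qed

\section{The subcritical case}\label{s:sub}

\subsection{The support}
Let $A_R=\{R/2\le d\le 3R/4\}$.

\begin{lemma}\label{l:annulus}
For every $s>1$ there is $\gamma_*$ with the following property. Let $u$ be a
weak solution, or a Dirichlet solution up to time $t$, such that
$u(\tau)\to0$ in $L^s_{\rm loc}(\{R/4<d<R\})$ as $\tau\downarrow0$. Suppose
that for some $L>0$
\[
 \sup_{0<\tau<t}\int u(\tau)\rho\di\mu\le L,\qquad
 \Phi(R)\ge\gamma_*tL^\kappa .
\]
Then $u(\tau)=0$ a.e.\ in $A_R$ for $0<\tau\le t$.
\end{lemma}

\begin{proof}
Let $a=s+\kappa$ and $U=u^{a/p}$. Since $p/p^*<1<a$, there is
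$\sigma\in(0,1)$ with
\begin{equation}\label{sigma}
 (1-\sigma)\frac p{p^*}+\sigma a=1 .
\end{equation}
The function
\[
 H(y)=y^{1-\sigma}(1+y^{p/s})^{\sigma a/p}
\]
behaves like $y^{1-\sigma}$ at $0$ and like $y^{1+\sigma\kappa/s}$ at
infinity. Thus $I=\int_0^\infty\di y/H(y)$ is finite. Let
$\phi:[0,1)\to[0,\infty)$ be the inverse of $y\mapsto I^{-1}\int_0^y1/H$.
Then
\[
 \phi(0)=0,\qquad \phi'=I\,H(\phi),\qquad \phi(1-)=+\infty .
\]
Put $\zeta=(1-5\dist(\cdot,A_R)/R)_+$ and $\eta=\phi(\ell\zeta)$, where
$0<\ell<1$. The weight $\eta$ is Lipschitz, has compact support in
$\{R/4<d<R\}$, and satisfies $|\nabla\eta|\le5IR^{-1}H(\eta)$. By the
definition of $H$ this means
\[
 U^p|\nabla\eta|^p\le
 \gamma R^{-p}\,(U\eta)^{p(1-\sigma)}\,(u+u\eta^{p/s})^{\sigma a}.
\]
No constant here or below depends on $\ell$. We average over $B_R$ and apply
H\"older's inequality with the exponents in \eqref{sigma}, then \eqref{sob}
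and Young's inequality. For every $\varepsilon>0$ this gives
\begin{equation}\label{absorb}
\begin{split}
 \|U\nabla\eta\|_{p,R}^p
 &\le\gamma R^{-p}\|U\eta\|_{p^*,R}^{p(1-\sigma)}
      \|u+u\eta^{p/s}\|_{1,R}^{\sigma a}\\
 &\le\varepsilon\|\nabla(U\eta)\|_{p,R}^p
      +\gamma(\varepsilon)R^{-p}\|u+u\eta^{p/s}\|_{1,R}^{a}.
\end{split}
\end{equation}
Define
\[
 F(\tau)=\frac1{\rho(R)V(R)}\int u(\tau)^s\eta^p\rho\di\mu,
 \qquad h=\frac L{\rho(R)V(R)} .
\]
The function $F$ is continuous and $F(0+)=0$. Since $\rho\ge\rho(R)$ in
$B_R$, we have $\|u\|_{1,R}\le h$ and
$\|u\eta^{p/s}\|_{1,R}\le\|u\eta^{p/s}\|_{s,R}\le F^{1/s}$. Divide
\eqref{cacc} by $V(R)$, insert \eqref{absorb} with $\varepsilon$ small enough
to absorb the gradient, and let $t_1\downarrow0$. The result is
\[
 F(\tau)\le\frac{\gamma_1}{R^p\rho(R)}
 \int_0^\tau\big(h+F(y)^{1/s}\big)^a\di y,\qquad 0<\tau\le t .
\]
If $F$ reached the value $h^s$, then at the first such time we would have
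$R^p\rho(R)h^s\le\gamma_1t(2h)^a$, that is
$\Phi(R)\le2^a\gamma_1tL^\kappa$. We exclude this by taking
$\gamma_*=2^{a+1}\gamma_1$. Hence $F<h^s$ on $(0,t]$. As $\eta=\phi(\ell)$ on
$A_R$,
\[
 \phi(\ell)^p\int_{A_R}u(\tau)^s\di\mu\le V(R)h^s,\qquad 0<\tau\le t .
\]
Now let $\ell\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fsp}]
Each approximating solution $u_j$ has mass at most $Q$, by
Theorem~\ref{t:mass}. Being bounded, it takes its initial datum in $L^2$, and
this datum vanishes outside $B_{R/4}$. Lemma~\ref{l:annulus} with $s=2$ and
$L=Q$ gives $u_j=0$ in $A_R\times(0,t]$.

Next apply \eqref{cacc} to $u_j$, with $s=2$ and with a Lipschitz function
$\eta\ge0$ equal to $0$ in $B_{R/2}$ and to $1$ outside $B_{3R/4}$. The right
hand side is zero, and the term at $t_1$ tends to zero as $t_1\downarrow0$.
Therefore $u_j(\tau)=0$ outside $B_{R/2}$ for $\tau\le t$. The same holds for
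the limit $u$, first for a.e.\ $\tau\le t$ and then for all $\tau\le t$ by
continuity in $L^1_{\rm loc}$.
\end{proof}

\subsection{The maximum}
The following lemma yields both the subcritical and the universal bound. Set
$q_0=\max\{1,2p/(\kappa+2)\}$, and note that $q_0<p$.

\begin{lemma}\label{l:sup}
Let $u$ be a Dirichlet solution in a ball $B$ up to time $t$. Let
$q_0<q_1<p<q_2$ and $K,\Lambda>0$. Suppose that for $q=q_1$ and for $q=q_2$
\begin{equation}\label{emb}
 \Big(\frac1\Lambda\int|f|^q\rho\di\mu\Big)^{p/q}
 \le\frac K\Lambda\int|\nabla f|^p\di\mu,\qquad f\in W^{1,p}_0(B).
\end{equation}
Then $\|u(t)\|_{L^\infty(M)}\le\gamma(K/t)^{1/\kappa}$, where
$\gamma=\gamma(p,m,q_1,q_2)$.
\end{lemma}

\begin{proof}
Write $\mathrm d\nu=\Lambda^{-1}\rho\di\mu$. For a number $\lambda>0$ to be
fixed below, let
\begin{gather*}
 k(\tau)=(\lambda K)^{1/\kappa}e^{\lambda\tau},\qquad z=u/k,\qquad
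 w=(z-1)_+,\\
 f=(1+w)^{(m-1)/p}\,w,\qquad E(\tau)=\int w^2\di\nu .
\end{gather*}
For a.e.\ $\tau$ we have $f\in W^{1,p}_0(B)$ and
\[
 |\nabla f|^p\le\gamma(1+w)^{m-1}|\nabla w|^p=\gamma\,\J(z)\cdot\nabla w .
\]
Let $q\in\{q_1,q_2\}$. We use \eqref{chain} with $\beta(y)=(y-1)_+$ and
$\eta=1$. Since $k^\kappa\ge\lambda K$, assumption \eqref{emb} gives
\begin{equation}\label{diss}
 -E'\ge\gamma_0\lambda\Big(\int zw\di\nu+\|f\|_{L^q(\nu)}^p\Big).
\end{equation}
Where $w>0$ we have $z=1+w$, and so, because $q>2p/(\kappa+2)$,
\[
 (zw)^{1-\frac1q}f
 =w^2\,\Big(\frac zw\Big)^{\frac1q}z^{\frac{\kappa+2}p-\frac2q}\ge w^2 .
\]
By H\"older's inequality and \eqref{diss},
\[
 E\le\Big(\int zw\di\nu\Big)^{1-\frac1q}\|f\|_{L^q(\nu)}
  \le\gamma\Big(\frac{-E'}\lambda\Big)^{1-\frac1q+\frac1p}.
\]
Put $e_i=(1-1/q_i+1/p)^{-1}$, so that $e_1>1>e_2>0$. We have shown that
\[
 -E'\ge\gamma_1\lambda\max(E^{e_1},E^{e_2})\qquad\text{a.e.\ in }(0,t).
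\]
If $E(t)>0$, then $E>0$ on $(0,t]$, and separation of variables gives
\[
 \gamma_1\lambda t\le
 \int_0^\infty\frac{\di y}{\max(y^{e_1},y^{e_2})}=:I_0<\infty .
\]
Thus the choice $\lambda=2I_0/(\gamma_1t)$ forces $E(t)=0$. In other words
$u(t)\le k(t)=\gamma(K/t)^{1/\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sup}]
Let $R=Z(t)$. Then $u$ is a Dirichlet solution in $B_R$ up to time $t$; this
is the only information on the support that we use. For $q$ close to $p$, the
exponent $\bar q=p(q-\alpha)/(p-\alpha)$ is close to $p$ as well, hence lies
in $(0,p^*)$. For $f\in W^{1,p}_0(B_R)$ we apply \eqref{sub} and H\"older's
inequality, and then \eqref{hardy} and \eqref{sob}:
\[
 \frac1{\rho(R)V(R)}\int|f|^q\rho\di\mu
 \le C\,\|Rf/d\|_{p,R}^{\alpha}\,\|f\|_{\bar q,R}^{q-\alpha}
 \le\gamma\big(R\|\nabla f\|_{p,R}\big)^q .
\]
This is \eqref{emb} with $\Lambda=\rho(R)V(R)$ and $K=\gamma R^p\rho(R)$, for
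exponents $q$ on both sides of $p$. Lemma~\ref{l:sup} gives \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For large $t$ the radius $R=Z_0(t)$ satisfies \eqref{fsp}. By
Theorem~\ref{t:fsp} the support stays in $B_R$ up to time $t$. Under
\eqref{sub}, the preceding proof applies with this $R$.
\end{proof}

\begin{remark}\label{r:general}
Theorem~\ref{t:main} does not depend on how $u$ is constructed. Let $u$ be
any weak solution with $\int u(t)\rho\di\mu\le\gamma Q$ for all $t$, and with
$u(\tau)\to0$ in $L^s_{\rm loc}(\{d>R_0\})$ as $\tau\downarrow0$ for some
$s>1$. The first property is assumed in \cite[Theorem 1.4]{AT}. The second
follows from the Caccioppoli inequality \cite[Lemma 2.12]{AT} with which the
proof there begins. For large $t$, and with $\gamma_*$ adjusted,
Lemma~\ref{l:annulus} applies to $u$ itself for every $R\ge Z_0(t)$. These
annuli $A_R$ cover $M\setminus B_{Z_0(t)/2}$, and both conclusions of
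Theorem~\ref{t:main} follow as before.
\end{remark}

\section{The case of the Euclidean metric}\label{s:euc}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
We check \eqref{emb} as in \cite[Theorem 2.5]{AT}. Since $\omega$ is
constant, \eqref{vol} gives $V(R)\le\gamma R^N$. Summing over dyadic annuli,
we see that $\rho\in L^n(M)$ for all $n>N/\alpha$. The exponent
$n=p^*/(p^*-q)$ equals $N/p>N/\alpha$ at $q=p$. So for $q$ close to $p$,
H\"older's inequality and \eqref{sob0} give
\[
 \int|f|^q\rho\di\mu\le\|\rho\|_{L^n(M)}\|f\|_{L^{p^*}(M)}^q
 \le\gamma\|\nabla f\|_{L^p(M)}^q,\qquad f\in W^{1,p}_0(B_R),
\]
uniformly in $R$. Lemma~\ref{l:sup} with $\Lambda=1$ yields
$u_j(t)\le\gamma t^{-1/\kappa}$ for all $j$. The bound passes to the limit for
a.e.\ $t$, and then holds for all $t$ by continuity.
\end{proof}

\section{Interface blow up}\label{s:blow}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
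Let $s=1+\theta$ and $a=s+\kappa$. Consider first a Dirichlet solution $u$ up
to time $T$, and put $U=u^{a/p}$. As in \cite[Section 5]{AT}, H\"older's
inequality, \eqref{blow} and \eqref{hardy} give
\[
 \Big(\int u\rho\di\mu\Big)^a
 \le\Big(\int(d^{\,p}\rho)^{\frac1{a-1}}\rho\di\mu\Big)^{a-1}
    \int\frac{U^p}{d^{\,p}}\di\mu
 \le\gamma\int|\nabla U|^p\di\mu .
\]
By \eqref{cacc} with $\eta=1$ it follows that, for $0<t_0<T$,
\begin{equation}\label{key}
 \int_{t_0}^T\Big(\int u\rho\di\mu\Big)^a\di\tau
 \le\gamma\int u(t_0)^s\rho\di\mu ,
\end{equation}
where $\gamma$ depends neither on the ball nor on $T$.

Suppose that the support of a weak solution $u$ stays bounded on every
bounded time interval. Then \eqref{key} and Theorem~\ref{t:mass} give
$(T-1)Q^a\le\gamma\int u(1)^s\rho\di\mu<\infty$ for every $T>1$. This is
impossible, and the first claim is proved.

Finally let $u$ be obtained by approximation, and define $t_0$ by
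$\Phi(4R_0)=\gamma_*t_0Q^\kappa$. By the proof of Theorem~\ref{t:fsp}, for
large $j$ each $u_j$ is a Dirichlet solution in $B_{4R_0}$ up to time $t_0$.
In this fixed ball \eqref{emb} holds for $q$ near $p$, by \eqref{sob} and the
boundedness of $\rho$. Lemma~\ref{l:sup} therefore bounds
$\int u_j(t_0)^s\rho\di\mu$ independently of $j$. Apply \eqref{key} to $u_j$,
and recall that the mass of $u_j$ is at most $Q$ on $(0,t_0)$. Fatou's lemma
now gives \eqref{loss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus.
Quasilinear elliptic-parabolic differential equations.
\emph{Math. Z.}, 183:311--341, 1983.

\bibitem{AT} D.~Andreucci and A.~F. Tedeev.
Long time behavior of solutions of degenerate parabolic equations with
inhomogeneous density on manifolds. arXiv:1905.10803, 2019.

\bibitem{AT2} D.~Andreucci and A.~F. Tedeev.
Asymptotic properties of solutions to the Cauchy problem for degenerate
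parabolic equations with inhomogeneous density on manifolds.
arXiv:2008.12666, 2020.

\bibitem{AT3} D.~Andreucci and A.~F. Tedeev.
A supersolution approach to doubly degenerate parabolic equations with
weights. arXiv:2512.20373, 2025.

\bibitem{ADS} S.~N. Antontsev, J.~I. D\'{\i}az, and S.~Shmarev.
\emph{Energy Methods for Free Boundary Problems}.
Birkh\"auser, Boston, 2002.

\bibitem{BG} M.~Bonforte and G.~Grillo.
Super and ultracontractive bounds for doubly nonlinear evolution equations.
\emph{Rev. Mat. Iberoamericana}, 22:111--129, 2006.

\bibitem{CS} M.~Chipot and T.~Sideris.
An upper bound for the waiting time for nonlinear degenerate parabolic
equations. \emph{Trans. Amer. Math. Soc.}, 288:423--427, 1985.

\bibitem{CN} S.~Ciani and K.~Nakamura.
Nonlocal parabolic De Giorgi classes. arXiv:2508.16247, 2025.

\bibitem{F} J.~Fischer.
Upper bounds on waiting times for the thin-film equation: the case of weak
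slippage. \emph{Arch. Ration. Mech. Anal.}, 211:771--818, 2014.

\bibitem{G} M.~P. Gaffney.
The conservation property of the heat equation on Riemannian manifolds.
\emph{Comm. Pure Appl. Math.}, 12:1--11, 1959.

\bibitem{GMP} G.~Grillo, M.~Muratori, and F.~Punzo.
Conditions at infinity for the inhomogeneous filtration equation.
arXiv:1209.6505, 2012.

\bibitem{KK} S.~Kamin and R.~Kersner.
Disappearance of interfaces in finite time.
\emph{Meccanica}, 28:117--120, 1993.

\bibitem{KR} S.~Kamin and P.~Rosenau.
Propagation of thermal waves in an inhomogeneous medium.
\emph{Comm. Pure Appl. Math.}, 34:831--852, 1981.

\bibitem{SC} L.~Saloff-Coste.
\emph{Aspects of Sobolev-Type Inequalities}.
Cambridge University Press, 2002.

\bibitem{S} P.~S\"urig.
Existence results for Leibenson's equation on Riemannian manifolds.
arXiv:2601.20640, 2026.

\bibitem{T} A.~F. Tedeev.
The interface blow-up phenomenon and local estimates for doubly degenerate
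parabolic equations. \emph{Appl. Anal.}, 86:755--782, 2007.

\end{thebibliography}
\end{document}
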